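\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cas}{\mathcal C}

\begin{document}

\title{Complete Sobolev--type metrics in the space of submanifolds\\ of spheres and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the space of immersions $f:M\to N$, where $M$ is a closed manifold of dimension $m\ge2$ and $N$ is a sphere, a hyperbolic space, or any other complete manifold of constant nonzero curvature and positive injectivity radius. We endow it with a reparametrization invariant Sobolev--type metric of order $k$ with constant coefficients.

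We prove that for $k\ge m+15$ this metric is metrically and geodesically complete, and that minimal geodesics exist, both between immersions and between unparametrized shapes. This establishes Mumford's completeness conjecture for these targets, in every dimension and codimension, with no curvature weight in the metric.

The proof rests on one inequality: the rate at which a normal motion changes the induced metric is bounded by the Sobolev norm of the deformation, with a constant that does not depend on the immersion. This inequality is false in flat space.
\end{abstract}

\section{Introduction}

Let $f:M\to N$ be an immersion of a closed connected manifold $M$ of dimension $m$ into a Riemannian manifold $N$ of larger dimension. A \emph{deformation} of $f$ is a vector field $h$ along $f$. A Riemannian metric on the space of immersions assigns a norm to each deformation, and hence a length to each path of immersions. When the norm is invariant under reparametrizations of $M$, it also measures paths of \emph{shapes}, that is, of immersions up to reparametrization.

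We ask whether an immersion can degenerate along a path of finite length. Around 2013 Mumford conjectured that Sobolev--type metrics of sufficiently high order are geodesically complete; see the account in \cite{BMW}.

For closed curves, a way to approach such questions was given by Mennucci, Yezzi and Sundaramoorthi \cite{MYS}.

\begin{Example}\label{ex:curves}
Let $h$ be a deformation of a closed curve in $\R^n$, and let $D_s$ be the arclength derivative. Since $D_sh$ has zero mean,
\[ \sup|D_sh|\le\tfrac12\int|D_s^2h|\,ds . \]
The constant is the same for all curves. With inequalities of this kind it is shown in \cite{MYS} that the length is Lipschitz for an $H^1$ metric, and then, by Gronwall's lemma, that the elastic energy is locally Lipschitz for an $H^2$ metric. These bounds restrict the curves that can appear in the metric completion.
\end{Example}

We will follow the same plan: first an inequality whose constant is independent of the shape, then Lipschitz bounds, then the completion. When $m\ge2$ the difficulty lies in the first step, because Sobolev constants depend on the shape. Let $A$ be the second fundamental form of $f$. A normal deformation $h$ changes the induced metric at the rate $-2\langle h,A\rangle$, and this is the quantity that we need to bound.

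\begin{Example}\label{ex:flat}
Let $M=S^1\times S^{m-1}$ and consider the thin tube $f(z,\omega)=(z,\varepsilon\omega)\in\R^2\times\R^m$. The deformation $h=(z,0)$ is normal, and $|\langle h,A\rangle|=1$. All the covariant derivatives of $h$ have norm $1$, whereas the volume is of order $\varepsilon^{m-1}$. So no Sobolev norm of $h$ bounds $\sup|\langle h,A\rangle|$ uniformly in $\varepsilon$.
\end{Example}

The known remedy is to insert curvature weights in the metric \cite{BMW}. Our observation is that a curved target supplies such weights by itself.

\begin{Remark}
Move the previous example into the unit sphere of $\R^3\times\R^m$. Take $f=(\sqrt{1-\varepsilon^2}\,c,\varepsilon\omega)$, where $c$ is a circle of $S^2$ that is not a great circle, and let $h=(\mathbf n,0)$, where $\mathbf n$ is the unit normal of $c$ in $S^2$. Let $X$ and $Z$ be unit vectors tangent to $S^1$ and to $S^{m-1}$. Then $\nabla_Xh=-\kappa X$ with $\kappa\neq0$, and the Ricci identity gives
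\[ \nabla^3h(X,Z,X)-\nabla^3h(Z,X,X)=\kappa Z . \]
So the third derivative of $h$ contains the tangent vector $Z$. This vector turns at the rate $1/\varepsilon$, and further derivatives of $h$ become large.
\end{Remark}

\subsection{Sobolev--type Riemannian metrics}

From now on $m\ge2$, and $N$ is complete, has constant sectional curvature $K\ne0$, and has injectivity radius at least $i_0>0$. We write $g$ for the metric induced by $f$. The symbol $\nabla$ denotes the connection induced by the Levi-Civita connections of $g$ and of $N$ on tensors over $M$ with values in $f^*TN$, or in its tensor powers. The norms $\|\cdot\|_q$ are the $L^q$ norms with respect to $g$.

\begin{Definition}\label{def:G}
Fix an integer $k$ and constants $a_0,\dots,a_k\ge0$ with $a_0,a_k>0$. We define
\[ \|h\|_f^2=G_f(h,h)=\sum_{j=0}^k a_j\int_M|\nabla^jh|^2\,\vol_g . \]
\end{Definition}

A constant is called \emph{universal} if it depends only on $m,K,i_0,k$ and the $a_j$. Integration by parts gives $\|\nabla^jh\|_2^2\le\sqrt m\,\|\nabla^{j-1}h\|_2\|\nabla^{j+1}h\|_2$. Hence, with a universal constant,
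\begin{equation}\label{eq:all}
\|\nabla^jh\|_2\le C\|h\|_f\qquad(0\le j\le k).
\end{equation}

For $k\ge m+15$ we will prove the universal inequality
\[ \sup_M|\langle h,A\rangle|\le C\|h\|_f \]
(Theorem \ref{thm:fund}). From it we deduce that $G$ is metrically and geodesically complete and has minimal geodesics, and that the shape space is a complete geodesic space (Theorem \ref{thm:main}).

Our method does not apply when $K=0$, as Example \ref{ex:flat} shows. We also do not claim that the order $m+15$ is optimal. Some lower bound on $k$ is needed, and so is the hypothesis on the injectivity radius.

\begin{Remark}
The outer unit normal of a geodesic $m$-sphere of small radius $\varepsilon$ has norm of order $\varepsilon^{m/2-k}$. So for $k<m/2+1$ the sphere shrinks to a point along a path of finite length.

In a hyperbolic cusp with metric $dt^2+e^{-2t}g_{\rm flat}$, the cross-sections have volume $c\,e^{-mt}$, and each $|\nabla^j\partial_t|$ is constant. So they escape to infinity along a path of finite length, whatever $k$ is.
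\end{Remark}

\subsection{Previous work}

For closed plane curves, Bruveris, Michor and Mumford \cite{BMM} proved geodesic completeness of the constant coefficient metrics of order $k\ge2$. Bruveris \cite{Br} obtained metric completeness and minimal geodesics for curves in $\R^n$. These results were extended to curves in manifolds by Bauer, Maor and Michor \cite{BMaM}, and to real orders above $3/2$ in $\R^n$ by Bauer, Heslin and Maor \cite{BHeM}.

Sobolev--type metrics on immersions of higher dimension into a Riemannian manifold were developed by Bauer, Harms and Michor \cite{BHM}.

The work closest to ours is that of Bauer, Maor and Wirth \cite{BMW}. They prove completeness for surfaces in $\R^n$, for a metric of order $k\ge3$ in which the first and second derivatives of $h$ are weighted by the fourth power of the mean curvature. The weights allow them to use the Michael--Simon inequality \cite{MS}. They conjecture that suitably weighted metrics are complete in all dimensions and for all targets of bounded geometry. They also ask, for Euclidean targets, whether the weights can be dropped. For our targets and orders, Theorem \ref{thm:main} gives the completeness properties that they conjecture, in all dimensions and without weights.

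In a different direction, Maier \cite{Ma} shows that every strong metric on a separable Hilbert manifold is conformal to a complete one with minimal geodesics. His construction need not preserve reparametrization invariance.

The new arguments of this paper are in \S\ref{sec:weight} and \S\ref{sec:fund}. The tools in \S\ref{sec:tools} are variants of known inequalities. The passage from bounds on metric balls to completeness in \S\ref{sec:completion} follows \cite{Br,BMaM,BMW}.

\section{Spaces of immersions}

Let $k>m/2+1$. By Nash's theorem we may view $N$ as a submanifold of some $\R^D$. Let $\pi(y)$ be the orthogonal projection onto $T_yN$, extended smoothly to a tubular neighbourhood of $N$. The norms $\|\cdot\|_{H^k}$ and $\|\cdot\|_{C^1}$ are fixed norms on maps $M\to\R^D$; they do not depend on any immersion.

The space $\Imm^k$ consists of the maps $f\in H^k(M,\R^D)$ with values in $N$ and injective differential. It is a Hilbert submanifold of $H^k(M,\R^D)$, with tangent space $\{h\in H^k:\pi(f)h=h\}$ at $f$.

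Let $\Diff^k$ be the group of $H^k$ diffeomorphisms of $M$. (The orientation preserving subgroup may be used instead.) We recall from \cite{IKT} that composition $H^k\times\Diff^k\to H^k$ is continuous, and that local inverses of $H^k$ maps with invertible differential are of class $H^k$. The metric $G$ is invariant under smooth diffeomorphisms. Since it is continuous by Lemma \ref{lem:local} below, it is invariant under $\Diff^k$ as well.

\begin{Definition}[standard and geometric distance]
The length of a path $f_t$, $t\in[0,1]$, is $\Len=\int_0^1\|\partial_tf_t\|_{f_t}\,dt$. The distance $d(f_0,f_1)$ is the infimum of the lengths of the $C^1$ paths in $\Imm^k$ from $f_0$ to $f_1$. On the shape space $\mathcal S^k=\Imm^k/\Diff^k$ we set
\[ d_{\mathcal S}([f_0],[f_1])=\inf_{\varphi\in\Diff^k}d(f_0,f_1\circ\varphi). \]
Both distances are infinite between different connected components.
\end{Definition}

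\begin{Remark}[smooth paths]\label{rem:smooth}
Every $C^1$ path in $\Imm^k$ is a limit in $C^1([0,1],H^k)$ of smooth paths of smooth immersions, and smooth endpoints can be kept fixed. To see this, mollify in time and space, correct the endpoints by a term affine in $t$, and project onto $N$. In the same way, paths of class $H^1$ in time define the same distance $d$.
\end{Remark}

We call a family $\mathcal F\subset\Imm^k$ \emph{uniformly immersed} if the images lie in one compact subset of $N$ and the induced metrics are uniformly equivalent to one fixed metric.

\begin{Lemma}\label{lem:local}
The metric $G$ is smooth and strong on $\Imm^k$. Moreover, let $\mathcal F$ be uniformly immersed.
\begin{enumerate}
\item[(i)] For $f\in\mathcal F$ and $h$ tangent at $f$, with $C$ depending on $\mathcal F$,
\begin{equation}\label{eq:tame}
\|h\|_{H^k}\le C\|h\|_f+C(1+\|f\|_{H^k})\|h\|_{C^1}.
\end{equation}
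\item[(ii)] For $j\le k$, the operators $\nabla^j_f:H^k\to L^2$ are uniformly bounded on $H^k$-bounded subsets of $\mathcal F$. If $f_i\in\mathcal F$ and $f_i\rightharpoonup f$ in $H^k$, then $\nabla^j_{f_i}\to\nabla^j_f$ in the operator norm from $H^k$ to $H^{-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For tangent $h$ we have $\nabla h=dh-d(\pi\circ f)\,h$. We use this formula to define the connection on all $\R^D$-valued $h$, and for all immersions $f$ with values near $N$. By induction on $j$, in a chart $\nabla^jh-\partial^jh$ is a sum of monomials
\[ F(x,f,\partial f)\,\Big(\prod_i\partial^{\alpha_i}\partial f\Big)\,\partial^\beta h , \]
where $F$ is smooth, $|\alpha_i|\ge1$, $|\beta|\le j-1$, and $\sum_i|\alpha_i|+(|\beta|-1)_+\le j-1$.

Apply to $v=\partial f$ and $v=\partial h$ the Gagliardo--Nirenberg inequality
\[ \|\partial^iv\|_{L^{2(k-1)/i}}\le C\|v\|_{L^\infty}^{1-i/(k-1)}\|v\|_{H^{k-1}}^{i/(k-1)} . \]
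By H\"older's inequality, for $f\in\mathcal F$ the $L^2$ norm of a monomial is at most
\[ C(1+\|f\|_{H^k})^{1-\theta}\|h\|_{C^1}^{1-\theta}\|h\|_{H^k}^{\theta},
\qquad \theta=\frac{(|\beta|-1)_+}{k-1}<1 . \]
This gives the uniform bound in (ii). By Young's inequality it also gives \eqref{eq:tame}.

Each monomial is the product of $F(x,f,\partial f)\in L^\infty$, which depends smoothly on $f$, and of a bounded multilinear map from $H^k$ to $L^2$. So $G$ is smooth. It is strong by \eqref{eq:tame}, because $\|h\|_{C^1}\le\delta\|h\|_{H^k}+C_\delta\|h\|_{L^2}$ for every $\delta>0$.

Finally let $f_i\rightharpoonup f$ and $h_i\rightharpoonup h$ in $H^k$. Derivatives of order less than $k$ converge in $L^2$, and those of order at most one converge uniformly. If a monomial contains a $k$-th derivative of $f_i$, its other factors converge uniformly. Every other monomial converges in measure and is bounded in $L^2$. Hence $\nabla^j_{f_i}h_i\rightharpoonup\nabla^j_fh$ in $L^2$, and so $(\nabla^j_{f_i}-\nabla^j_f)h_i\to0$ in $H^{-1}$. Every bounded sequence $h_i$ has a weakly convergent subsequence, so (ii) follows.
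\end{proof}

We will use three standard facts about smooth strong Riemannian metrics \cite[Chapters VII, VIII]{La}. The distance induces the manifold topology. Energy minimizing paths are geodesics. If the distance is complete, the geodesic flow is smooth and defined for all times.

\subsection{Two inequalities with universal constants}\label{sec:tools}

In this subsection, and in \S\ref{sec:weight} and \S\ref{sec:fund}, immersions and sections are smooth and all constants are universal. We let $p=2r$ be the smallest even integer larger than $m$, so that $m<p\le m+2$.

The first tool is a known consequence of the Michael--Simon inequality; compare \cite[\S5]{KS}.

\begin{Lemma}\label{lem:MS}
For every Lipschitz function $u\ge0$ on $M$,
\[ \|u\|_\infty\le C\big(\|\nabla u\|_p+\|(1+|A|)u\|_p\big). \]
\end{Lemma}

\begin{proof}
Let $m'$ and $p'$ be the conjugate exponents of $m$ and $p$. Hoffman and Spruck \cite{HS} prove that there are constants $v_0>0$ and $C$, depending only on $m$, on an upper bound for the curvature of $N$ and on $i_0$, such that
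\[ \|u\|_{m'}\le C\int(|\nabla u|+|\tr A|\,u)\,\vol_g \]
for every $C^1$ function $u\ge0$ whose support has volume at most $v_0$.

For a general smooth $u\ge0$, not identically zero, put $\lambda=\|u\|_1/v_0$. Choose a smooth $\zeta$ that vanishes on $[0,\lambda]$, with $0\le\zeta'\le1$ and $\zeta(t)\ge t-2\lambda$. The inequality applies to $\zeta(u)$, and
\[ \|u-\zeta(u)\|_{m'}\le(2\lambda)^{1/m}\|u\|_1^{1/m'}=(2/v_0)^{1/m}\|u\|_1 . \]
By approximation, every Lipschitz $u\ge0$ therefore satisfies
\[ \|u\|_{m'}\le C\int\big(|\nabla u|+(1+|A|)u\big)\vol_g . \]

Now normalize $\|\nabla u\|_p+\|(1+|A|)u\|_p=1$. Set $q_0=p$, $\gamma_i=1+q_i/p'$ and $q_{i+1}=m'\gamma_i$. The last inequality applied to $u^{\gamma_i}$ gives
\[ \|u\|_{q_{i+1}}\le(C\gamma_i)^{1/\gamma_i}\|u\|_{q_i}^{1-1/\gamma_i}. \]
Since $m'>p'$, the $\gamma_i$ grow geometrically, and the product of the factors $(C\gamma_i)^{1/\gamma_i}$ converges. Since $\|u\|_{q_0}\le1$, the lemma follows.
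\end{proof}

The second tool is Hamilton's interpolation inequality \cite[\S12]{Ha}, localized in the spirit of \cite{KS}. We need the cutoff to enter only through the $L^p$ norm of its gradient.

\begin{Lemma}\label{lem:Ham}
Let $u$ be a section of a Euclidean bundle with a metric connection over $(M,g)$. Let $\chi:M\to[0,1]$ be Lipschitz, and let $S=\sup_{\{\chi>0\}}|u|$. Then
\[ \|\chi\nabla u\|_p\le C\big(S\|\nabla\chi\|_p+S^{1-1/r}\|\nabla^ru\|_2^{1/r}\big). \]
\end{Lemma}

\begin{proof}
Put $b_0=S$, $b_j=\|\chi^j\nabla^ju\|_{p/j}$ for $1\le j\le r$, and $\gamma=\|\nabla\chi\|_p$. Fix $1\le j<r$ and let $q=p/j>2$. An integration by parts gives
\begin{align*}
b_j^q\le{}& C\int\chi^p|\nabla^{j-1}u|\,|\nabla^ju|^{q-2}|\nabla^{j+1}u|\\
&+C\int\chi^{p-1}|\nabla\chi|\,|\nabla^{j-1}u|\,|\nabla^ju|^{q-1}.
\end{align*}
By H\"older's inequality, $b_j^2\le Cb_{j-1}(b_{j+1}+\gamma b_j)$.

Suppose that all the $b_j$ are positive, and set $\rho_j=b_j/b_{j-1}$. Then $\rho_j\le C(\rho_{j+1}+\gamma)$, so $\rho_1\le C(\rho_j+\gamma)$ for every $j\le r$. Since $\min_j\rho_j\le(b_r/b_0)^{1/r}$, we obtain the claim. If some $b_j$ vanishes, stop the chain at the first such index; this gives $b_1\le C\gamma b_0$.
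\end{proof}

\section{Sobolev--type $H^k$ metrics}

Fix an immersion $f$ and split $E=f^*TN=T\oplus T^\perp$, where $T=df(TM)$ is identified with $TM$. Let $\Pi$ be the orthogonal projection onto $T$, and let $e_1,\dots,e_m$ be an orthonormal basis of $T$. Norms of linear maps are Hilbert--Schmidt norms, and a star denotes the adjoint.

Let $A_c=A(e_c,\cdot):T\to T^\perp$. On $E$ we have
\begin{equation}\label{eq:split}
\nabla_c=\nabla'_c+(A_c-A_c^*),
\end{equation}
where $\nabla'$ preserves the splitting. On endomorphisms of $E$, the last term acts by commutator.

\subsection{The curvature of the target as a weight}\label{sec:weight}

Let $J_{ab}\xi=\langle e_b,\xi\rangle e_a-\langle e_a,\xi\rangle e_b$. The curvature of $E$ is $KJ_{ab}$. We write $J_{ab}\cdot u=J_{ab}u$ if $u$ is a section of $E$, and $J_{ab}\cdot u=[J_{ab},u]$ if $u$ is a symmetric endomorphism of $E$. In both cases we define
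\[ \Omega(u)_{ab}=\nabla^2_{ab}u-\nabla^2_{ba}u=K\,J_{ab}\cdot u,
\qquad
\Cas u=-\frac12\sum_{a,b}J_{ab}\cdot(J_{ab}\cdot u). \]

A symmetric endomorphism $P$ of $E$ decomposes as $P=P_0+P_1+P_2$. Here $P_1$ is the trace-free part of the block $T\to T$, and $P_2$ is the sum of the two off-diagonal blocks. The remainder $P_0$ is a multiple of $\Pi$ plus the block $T^\perp\to T^\perp$; it commutes with every $J_{ab}$. We have
\[ \frac12\sum_{a,b}J_{ab}^2=-(m-1)\Pi,\qquad
\frac12\sum_{a,b}J_{ab}PJ_{ab}=\Pi P\Pi-\tr(\Pi P\Pi)\,\Pi . \]
Therefore, for sections $h$ of $E$ and for symmetric $P$,
\begin{equation}\label{eq:eigen}
\Cas h=(m-1)\Pi h,\qquad \Cas P=2mP_1+(m-1)P_2 .
\end{equation}

One would expect the derivatives of these projections to involve $A$ and its derivatives. Because $K\ne0$, they can be bounded without any reference to $A$.

\begin{Lemma}\label{lem:proj}
For every $j\ge0$, pointwise,
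\[ |\nabla^j\Omega(u)|\le2|\nabla^{j+2}u|,\qquad|\nabla^j\Cas u|\le C|\nabla^{j+4}u| . \]
\end{Lemma}

\begin{proof}
The first bound follows from the definition of $\Omega$. Let $\omega=\Omega(u)$. Since $\omega$ is antisymmetric, the Ricci identity gives
\[ \sum_{a,b}(\nabla^2_{ab}\omega)_{ab}
=\frac12\sum_{a,b}\big((\nabla^2_{ab}-\nabla^2_{ba})\omega\big)_{ab}
=\frac K2\sum_{a,b}J_{ab}\cdot\omega_{ab}=-K^2\Cas u . \]
The curvature of $g$ drops out here, because its contribution is a multiple of $\sum_b\omega(\mathrm{Ric}\,e_b,e_b)=0$. Thus $\Cas u$ is a constant linear combination of $g$-traces of $\nabla^4u$, and traces commute with $\nabla$.
\end{proof}

We say that $u$ is of \emph{tangential type} if it is a section of $T$, or a symmetric endomorphism with $u=u_1$, or a symmetric endomorphism with $u=u_2$. For such $u$ the weight $|A|$ comes for free.

\begin{Lemma}\label{lem:weight}
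If $u$ is of tangential type, then $|A|\,|u|\le C\big(|\nabla u|+|\nabla\Omega(u)|\big)$ pointwise.
\end{Lemma}

\begin{proof}
For $v,w\in T$, Lagrange's identity reads
\begin{equation}\label{eq:Lag}
|w|^2|v|^2=\langle w,v\rangle^2+\frac12\sum_{a,b}\langle w,J_{ab}v\rangle^2 .
\end{equation}
Summing over the rows $w$ of $A_c$, we get
\begin{equation}\label{eq:Lag2}
|A_c|^2|v|^2=|A_cv|^2+\frac12\sum_{a,b}|A_cJ_{ab}v|^2 .
\end{equation}
Each $\Omega(u)_{ab}$ is of the same type as $u$. So, by \eqref{eq:split}, the components of $\nabla u$ and $\nabla\Omega(u)$ used below contain no $\nabla'$ term.

If $u$ is a section of $T$, the normal parts of $\nabla_cu$ and $\nabla_c\Omega(u)_{ab}$ are $A_cu$ and $KA_cJ_{ab}u$. We conclude by \eqref{eq:Lag2}.

If $u=u_1$, the blocks $T\to T^\perp$ of $\nabla_cu$ and $\nabla_c\Omega(u)_{ab}$ are $A_cu$ and $K(A_cJ_{ab}u-A_cuJ_{ab})$. These control $A_cu$ and $A_cJ_{ab}u$. We conclude by applying \eqref{eq:Lag2} to the columns of $u$.

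If $u=u_2$, write $u=Z+Z^*$ with $Z:T^\perp\to T$. For $\eta\in T^\perp$,
\[ \langle(\nabla_cu)\eta,\eta\rangle=2\langle A_c^*\eta,Z\eta\rangle,\qquad
\langle(\nabla_c\Omega(u)_{ab})\eta,\eta\rangle=2K\langle A_c^*\eta,J_{ab}Z\eta\rangle . \]
By \eqref{eq:Lag}, $|A_c^*\eta|\,|Z\eta|\le C(|\nabla u|+|\nabla\Omega(u)|)|\eta|^2$. Let $\eta_1$ and $\eta_2$ be unit singular vectors of $A_c^*$ and $Z$ for their largest singular values, with signs chosen so that $\langle\eta_1,\eta_2\rangle\ge0$. For $\eta=\eta_1+\eta_2$ we have $|\eta|\le2$ and $\langle\eta,\eta_i\rangle\ge1$. Both maps have rank at most $m$, so $|A_c^*\eta|\ge|A_c|/\sqrt m$ and $|Z\eta|\ge|Z|/\sqrt m$. The claim follows.
\end{proof}

We obtain a Sobolev inequality that holds on all immersed submanifolds with one constant.

\begin{Proposition}\label{prop:Sob}
Let $u$ be of tangential type, and put
\[ [u]=\|u\|_\infty+\|u\|_p+\|\nabla u\|_p+\big\||A|\,|u|\big\|_p . \]
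Then
\begin{align}
[u]&\le C\big(\|u\|_2+\|\nabla^ru\|_2+\|\nabla^r\Omega(u)\|_2\big),\label{eq:L2}\\
[u]&\le C\big(\|u\|_1+\|\nabla^pu\|_1+\|\nabla^p\Omega(u)\|_1\big).\label{eq:L1}
\end{align}
\end{Proposition}

\begin{proof}
Call $\Theta_2$ and $\Theta_1$ the two sums in parentheses. Since $|\Omega(u)|\le C|u|$, Lemma \ref{lem:Ham} with $\chi=1$ and H\"older's inequality give
\[ \|u\|_p+\|\nabla u\|_p+\|\nabla\Omega(u)\|_p\le C\|u\|_\infty^{1-1/r}\Theta_2^{1/r}. \]
By Lemma \ref{lem:weight}, the same bound holds for $\||A||u|\|_p$. Lemma \ref{lem:MS}, applied to $|u|$ together with Kato's inequality $|\nabla|u||\le|\nabla u|$, then gives it for $\|u\|_\infty$. Hence $\|u\|_\infty\le C\Theta_2$, and \eqref{eq:L2} follows.

Integrating by parts $r$ times, we have $\|\nabla^rv\|_2^2\le C\|v\|_\infty\|\nabla^pv\|_1$ for $v=u$ and for $v=\Omega(u)$. Thus $\Theta_2^2\le C\|u\|_\infty\Theta_1\le C\Theta_2\Theta_1$, which gives \eqref{eq:L1}.
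\end{proof}

\subsection{The fundamental inequality}\label{sec:fund}

\begin{Theorem}\label{thm:fund}
Let $k\ge m+15$. There is a universal constant $C_*$ such that, for every smooth immersion $f$ and every smooth deformation $h$,
\[ \sup_M|\langle h,A\rangle|\le C_*\|h\|_f . \]
\end{Theorem}

\begin{proof}
Normalize $\|h\|_f=1$. Let $\nu=h-\Pi h$ be the normal part of $h$, and view $\tau=\nabla\nu$ as a map $T\to E$. Write $\tau=B+V$, where $B:T\to T$ and $V:T\to T^\perp$. Then $B=-\langle h,A\rangle$ is symmetric. We set
\[ s=|B|^2/m,\qquad\mu=\max_Ms, \]
and we must bound $\mu$.

Lemma \ref{lem:proj} does not apply to $\tau$, because the curvature of $g$ acts on its covector index. We remove this index by passing to $P=\tau\tau^*$, a symmetric endomorphism of $E$. Its components are
\[ P_0=s\Pi+VV^*,\qquad P_1=B^2-s\Pi,\qquad P_2=BV^*+VB . \]

\emph{Step 1: bounds on $P_1$ and $P_2$.}
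By \eqref{eq:all}, \eqref{eq:eigen} and Lemma \ref{lem:proj}, and then by the Leibniz rule and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tau}
\|\nabla^j\tau\|_2\le C,\qquad\|\nabla^jP\|_1\le C\qquad(0\le j\le k-5).
\end{equation}
The eigenvalues $2m$ and $m-1$ in \eqref{eq:eigen} are distinct and nonzero. Hence $P_1$ and $P_2$ are constant linear combinations of $\Cas P$ and $\Cas^2P$. Since $\Omega(P_0)=0$, the tensors $\Omega(P_1)$ and $\Omega(P_2)$ are constant linear combinations of $\Omega(P)$ and $\Omega(\Cas P)$.

All these expressions involve at most eight derivatives of $P$, and $p+8\le k-5$. So \eqref{eq:tau} and Lemma \ref{lem:proj} bound the right side of \eqref{eq:L1} for $u=P_1$ and $u=P_2$.

We also need the tangent field $Y=\Pi\Delta\nu$, where $\Delta=\sum_a\nabla^2_{aa}$. By Lemma \ref{lem:proj}, $\|\nabla^jY\|_2\le C$ for $j\le k-10$. Since $r+2\le k-10$, we can apply \eqref{eq:L2} to $Y$. In conclusion there is a universal $\Lambda\ge1$ such that
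\begin{equation}\label{eq:Lambda}
[P_1]+[P_2]+[Y]\le\Lambda .
\end{equation}

If $\mu\le12\Lambda$ we are done, so assume that $\mu>12\Lambda$. The bounds above leave open the case in which $B$ is close to a large multiple of an isometry, and we now exclude it.

\emph{Step 2: the region $O=\{s\ge2\Lambda\}$.}
In $O$ we have $B^2\ge\frac s2\Pi$, because $|P_1|\le\Lambda$. Therefore $|P_2|^2=2|BV^*|^2\ge s|V|^2$, and
\begin{equation}\label{eq:V}
\sqrt s\,|V|\le|P_2|,\qquad|V|^2\le s/4,\qquad ms\le|\tau|^2\le(m+1)s\qquad\text{in }O.
\end{equation}
By \eqref{eq:split}, the block $T\to T$ of $\nabla_cP_0$ is $(\nabla_cs)\Pi$, and its block $T\to T^\perp$ is $(s-VV^*)A_c$. Moreover $P_0=P-P_1-P_2$ and $|\nabla P|\le2|\tau||\nabla\tau|$. Using \eqref{eq:V} we obtain
\begin{equation}\label{eq:sA}
|\nabla s|+s|A|\le C\big(\sqrt\mu\,|\nabla\tau|+|\nabla P_1|+|\nabla P_2|\big)\qquad\text{in }O.
\end{equation}

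\emph{Step 3: interpolation near the maximum.}
Let $U=\{s>\mu/2\}\subset O$. We claim that
\begin{equation}\label{eq:claim}
\|\nabla\tau\|_{L^p(U)}\le C\mu^{1/2-1/p}.
\end{equation}
The estimate has to be localized, because $V$ may be very large outside $O$.

Suppose first that $m\ge3$. We adapt the stress-energy argument by which conformal harmonic maps are shown to be homothetic in these dimensions \cite{BE}. Since $\nu$ is normal, $\Omega(\nu)=0$, so $\nabla_c\tau_a$ is symmetric in $a$ and $c$. Its tangential part is
\[ \langle\nabla_c\tau_a,e_b\rangle=\nabla_cB_{ab}-\langle Ve_a,A(e_c,e_b)\rangle . \]
Hence, up to errors bounded by $C|A||V|$, we have $\nabla_aB_{cb}=\nabla_cB_{ab}$ and $\sum_a\nabla_aB_{ab}=Y_b$. It follows that, up to an error bounded by $C|B||A||V|$,
\[ \sum_a\nabla_a(B^2)_{ac}=\langle Y,Be_c\rangle+\tfrac12\nabla_c|B|^2 . \]
Substitute $B^2=s\Pi+P_1$ and $|B|^2=ms$, and use \eqref{eq:V}. We get
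\[ \Big(\frac m2-1\Big)|\nabla s|\le C\big(|\nabla P_1|+\sqrt\mu\,|Y|+|A||P_2|\big)\qquad\text{in }O. \]
By \eqref{eq:Lambda}, $\|\nabla s\|_{L^p(O)}\le C\sqrt\mu$.

Now take $\chi=\min\{1,(4s/\mu-1)_+\}$. This function equals $1$ on $U$, is supported in $O$, and satisfies $\|\nabla\chi\|_p\le C\mu^{-1/2}$. On its support $|\tau|\le C\sqrt\mu$. Lemma \ref{lem:Ham} and \eqref{eq:tau} give
\[ \|\chi\nabla\tau\|_p\le C\big(1+\mu^{(1-1/r)/2}\big), \]
which is \eqref{eq:claim}.

Suppose now that $m=2$, so that $p=4$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,\mu/2]$ and to $1$ on $[\mu,\infty)$. Put $\chi=\psi(|\tau|^2)$ in $O$ and $\chi=0$ elsewhere. On $\partial O$ we have $|\tau|^2\le6\Lambda<\mu/2$, so $\chi$ is smooth. On $U$ we have $|\tau|^2>\mu$, so $\chi=1$ there. Integrating by parts,
\[ \int\chi|\nabla\tau|^4\le C\int\chi|\tau|\,|\nabla\tau|^2|\nabla^2\tau|
-2\int_O\psi'(|\tau|^2)\,|\nabla\tau|^2\sum_a\langle\tau,\nabla_a\tau\rangle^2 . \]
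The last term is nonpositive. By the Cauchy--Schwarz inequality,
\[ \int\chi|\nabla\tau|^4\le C\mu\|\nabla^2\tau\|_2^2\le C\mu , \]
which again is \eqref{eq:claim}.

\emph{Step 4: conclusion.}
Apply Lemma \ref{lem:MS} to $u=(s-\mu/2)_+$. By \eqref{eq:tau}, $\|u\|_p\le\mu^{1-1/p}\|s\|_1^{1/p}\le C\mu^{1-1/p}$. By \eqref{eq:sA}, \eqref{eq:claim} and \eqref{eq:Lambda},
\[ \|\nabla u\|_p+\big\||A|u\big\|_p\le C\mu^{1-1/p}. \]
Hence $\mu/2\le C\mu^{1-1/p}$, so $\mu$ is bounded by a universal constant.
\end{proof}

The next statement takes the place of the Lipschitz bound on the length of a curve in Example \ref{ex:curves}.

\begin{Proposition}\label{prop:Lip}
Let $k\ge m+15$, and let $f_t$ be a smooth path of smooth immersions, of length $L$, with induced metrics $g_t$. There is a diffeomorphism $\varphi$ of $M$ such that
\[ e^{-2C_*L}g_0\le\varphi^*g_1\le e^{2C_*L}g_0 . \]
\end{Proposition}

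\begin{proof}
Let $h_t=\partial_tf_t$ and write $\Pi h_t=df_t(X_t)$. Let $\varphi_t$ be the flow of $-X_t$. The path $f_t\circ\varphi_t$ has normal velocity $(h_t-\Pi h_t)\circ\varphi_t$, so
\[ \partial_t(\varphi_t^*g_t)=-2\varphi_t^*\langle h_t,A_t\rangle . \]
By Theorem \ref{thm:fund}, $|\partial_t\log(\varphi_t^*g_t)(v,v)|\le2C_*\|h_t\|_{f_t}$ for every vector $v\ne0$. Integrate in $t$ and take $\varphi=\varphi_1$.
\end{proof}

Two consequences are immediate.
\begin{itemize}
\item The logarithms of the volume, of the intrinsic diameter, and of each positive Laplace eigenvalue of $g$ are globally Lipschitz functions of the smooth immersion $f$.
\item The constants in the first order scalar Sobolev inequalities of $(M,g)$ stay bounded along paths of bounded length that start at a fixed smooth immersion.
\end{itemize}

\subsection{The completion according to the $H^k$ distance}\label{sec:completion}

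\begin{Theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $m\ge2$. Let $N$ be a complete manifold of larger dimension, with constant nonzero curvature and positive injectivity radius. Let $G$ be the metric of Definition \ref{def:G}, of order $k\ge m+15$.
\begin{enumerate}
\item[(a)] The space $(\Imm^k,d)$ is complete, and it is the metric completion of the space of smooth immersions.
\item[(b)] Geodesics exist for all times. If $l\ge k$ is an integer or $l=\infty$, a geodesic with initial data of class $H^l$ is a smooth curve in $H^l$ for all times. In particular the space of smooth immersions is geodesically complete.
\item[(c)] Any two points in the same component of $\Imm^k$ are joined by a minimal geodesic.
\item[(d)] The space $(\mathcal S^k,d_{\mathcal S})$ is a complete metric space. For two shapes in the same component, the infimum defining $d_{\mathcal S}$ is attained, and the shapes are joined by a path of length $d_{\mathcal S}$.
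\end{enumerate}
\end{Theorem}

All four statements follow from a bound on metric balls, which we prove first.

\begin{Proposition}\label{prop:balls}
Every ball $\mathcal B$ of $(\Imm^k,d)$ is uniformly immersed and bounded in $H^k$. There is a constant $C$, depending on $\mathcal B$, such that $\|h\|_{H^k}\le C\|h\|_f$ for all $f\in\mathcal B$ and all $h$ tangent at $f$.
\end{Proposition}

\begin{proof}
Smooth immersions are dense, so we may assume that $\mathcal B=\{d(f_0,\cdot)<R\}$ with $f_0$ smooth. Constants may now depend on $f_0$ and $R$.

Let $f$ be the endpoint of a smooth path of length less than $R$ that starts at $f_0$. By Proposition \ref{prop:Lip} and Kato's inequality, every section $u$ of a Euclidean bundle with metric connection over $(M,g)$ satisfies
\[ \|u\|_{\tilde q}\le C(\|u\|_q+\|\nabla u\|_q),\qquad
2\le q<\tilde q\le\infty,\quad\frac1q-\frac1{\tilde q}=\frac1{2(k-1)}<\frac1m . \]
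Using this $k-1$ times, and then \eqref{eq:all}, we get
\begin{equation}\label{eq:C1}
\|h\|_\infty+\|\nabla h\|_\infty\le C\|h\|_f .
\end{equation}
By Remark \ref{rem:smooth} and the continuity of $G$, inequality \eqref{eq:C1} holds for every $f\in\mathcal B$ and every $h$ tangent at $f$.

Each point of $\mathcal B$ is reached from $f_0$ by a $C^1$ path $f_t$ of length less than $R$, and this path stays in $\mathcal B$. Let $h_t=\partial_tf_t$. Since $|\partial_t\log g_t(v,v)|\le2\|\nabla h_t\|_\infty$, inequality \eqref{eq:C1} shows that $g_t$ is uniformly equivalent to $g_0$. It also shows that $f_t(M)$ stays within a bounded distance of $f_0(M)$. As $N$ is complete, $\mathcal B$ is uniformly immersed.

Now $dh=\nabla h+d(\pi\circ f)h$ and \eqref{eq:C1} give $\|h\|_{C^1}\le C\|h\|_f$ on $\mathcal B$. By \eqref{eq:tame},
\begin{equation}\label{eq:Gron}
\|h\|_{H^k}\le C(1+\|f\|_{H^k})\|h\|_f\qquad(f\in\mathcal B).
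\end{equation}
Along the path we therefore have $\partial_t\log(1+\|f_t\|_{H^k})\le C\|h_t\|_{f_t}$. So $\mathcal B$ is bounded in $H^k$, and \eqref{eq:Gron} gives the last assertion.
\end{proof}

\paragraph{Proof of (a).}
A Cauchy sequence $f_i$ lies in a ball, and almost minimizing paths between its terms lie in a larger ball. By Proposition \ref{prop:balls}, $\|f_i-f_j\|_{H^k}\le Cd(f_i,f_j)$, so the sequence converges in $H^k$. Since it is uniformly immersed, its limit belongs to $\Imm^k$. The convergence also holds for $d$, because $d$ induces the manifold topology.

Smooth immersions are dense, and by Remark \ref{rem:smooth} the distance between them can be computed with smooth paths. So $\Imm^k$ is their completion.

\paragraph{Proof of (b).}
By (a), the geodesic flow is a smooth map $\R\times T\Imm^k\to T\Imm^k\subset H^k(M,\R^{2D})$. It commutes with smooth reparametrizations. We compose it with the pointwise projection onto $TN\subset\R^{2D}$, which extends it to an invariant open set $\mathcal W\subset H^k(M,\R^{2D})$.

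We now use the regularity argument of Ebin and Marsden \cite{EM,Br2}. Let $\Psi(t,u)$ be any smooth $H^k$-valued map, defined for $t\in\R$ and for $u$ in an invariant open subset of an $H^k$ space, that commutes with smooth reparametrizations. We claim that for $u\in H^l$ the curve $t\mapsto\Psi(t,u)$ is smooth in $H^l$.

This is clear for $l=k$. Let $l>k$, and let $X$ be a smooth vector field on $M$ with flow $\phi_\sigma$. The curve $\sigma\mapsto u\circ\phi_\sigma$ is $C^1$ in $H^k$. Differentiating $\Psi(t,u)\circ\phi_\sigma=\Psi(t,u\circ\phi_\sigma)$ at $\sigma=0$ gives
\[ X\Psi(t,u)=d_u\Psi(t,u)[Xu]. \]
The map $(t,u,v)\mapsto d_u\Psi(t,u)[v]$ satisfies the same hypotheses as $\Psi$, and $(u,Xu)\in H^{l-1}$. By induction on $l$, $X\Psi(t,u)$ is a smooth curve in $H^{l-1}$. Finitely many fields $X$ span $TM$, so the claim follows. Applying it to the extended geodesic flow proves (b).

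\paragraph{Proof of (c) and (d).}
Let $\mathcal O$ be either the point $f_1$ or its orbit under $\Diff^k$, and suppose that $d(f_0,\mathcal O)<\infty$. Choose paths $f^i_t$ from $f_0$ to $\mathcal O$ whose energies $\int_0^1\|\partial_tf^i_t\|^2_{f^i_t}\,dt$ tend to $d(f_0,\mathcal O)^2$.

These paths lie in one ball. By Proposition \ref{prop:balls} they are bounded in $H^1([0,1],H^k)$. A subsequence converges weakly in this space to a path $\bar f_t$. For every $t$ we then have $f^i_t\rightharpoonup\bar f_t$ in $H^k$, and by the Ascoli--Arzel\`a theorem $f^i_t\to\bar f_t$ in $C^1$, uniformly in $t$. In particular $\bar f_t\in\Imm^k$, and the induced metrics converge uniformly.

For $j\le k$ we write
\[ \nabla^j_{f^i}\partial_tf^i-\nabla^j_{\bar f}\partial_t\bar f
=(\nabla^j_{f^i}-\nabla^j_{\bar f})\partial_tf^i+\nabla^j_{\bar f}(\partial_tf^i-\partial_t\bar f). \]
The left side is bounded in $L^2([0,1]\times M)$. The first term on the right tends to zero in $L^1([0,1],H^{-1})$, by Lemma \ref{lem:local}(ii), the Cauchy--Schwarz inequality and dominated convergence. The second term tends to zero weakly in $L^2([0,1]\times M)$. So the left side tends to zero weakly in $L^2([0,1]\times M)$. Since the induced metrics converge uniformly, the energy of $\bar f$ is at most $d(f_0,\mathcal O)^2$. When $\mathcal O=\{f_1\}$ this proves (c).

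When $\mathcal O$ is the orbit, we must check that $\bar f_1\in\mathcal O$. Write $f^i_1=f_1\circ\varphi_i$. The metrics $\varphi_i^*g_1$ are uniformly equivalent to $g_0$, so $\varphi_i$ and $\varphi_i^{-1}$ are uniformly Lipschitz. A subsequence converges uniformly to a homeomorphism $\varphi$, which preserves the orientation if the $\varphi_i$ do, and $\bar f_1=f_1\circ\varphi$.

Given $x\in M$, choose a linear map $\ell:\R^D\to\R^m$ such that $\ell\circ f_1$ is a local diffeomorphism near $\varphi(x)$. Near $x$ we have $\varphi=(\ell\circ f_1)^{-1}\circ\ell\circ\bar f_1$. Thus $\varphi$ is $C^1$, and its differential is invertible because $\bar f_1$ is an immersion. By \cite{IKT}, $\varphi\in\Diff^k$.

So the infimum defining $d_{\mathcal S}$ is attained, and $\bar f$ projects to a path of length $d_{\mathcal S}([f_0],[f_1])$. In particular $d_{\mathcal S}$ vanishes only between equal shapes. It is symmetric and satisfies the triangle inequality, because $\Diff^k$ acts by isometries.

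Finally, take a Cauchy sequence in $\mathcal S^k$ and pass to a subsequence whose consecutive distances are summable. Choosing representatives one after the other, we lift it to a sequence in $\Imm^k$ with the same consecutive distances. The lifted sequence converges by (a). Hence the subsequence converges, and so does the original sequence. This proves (d). \qed

\tableofcontents

\begin{thebibliography}{BMaM}

\bibitem[BE]{BE} P.~Baird and J.~Eells, \emph{A conservation law for harmonic maps}, in Geometry Symposium Utrecht 1980, Lecture Notes in Math.\ 894, Springer, 1981, 1--25.

\bibitem[BHM]{BHM} M.~Bauer, P.~Harms and P.~W.~Michor, \emph{Sobolev metrics on shape space of surfaces}, J. Geom. Mech. 3 (2011), 389--438.

\bibitem[BHeM]{BHeM} M.~Bauer, P.~Heslin and C.~Maor, \emph{Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves}, J. Geom. Anal. 34 (2024), Paper No.~214.

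\bibitem[BMaM]{BMaM} M.~Bauer, C.~Maor and P.~W.~Michor, \emph{Sobolev metrics on spaces of manifold-valued curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 1895--1948.

\bibitem[BMW]{BMW} M.~Bauer, C.~Maor and B.~Wirth, \emph{Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces}, arXiv:2512.01566.

\bibitem[Br1]{Br} M.~Bruveris, \emph{Completeness properties of Sobolev metrics on the space of curves}, J. Geom. Mech. 7 (2015), 125--150.

\bibitem[Br2]{Br2} M.~Bruveris, \emph{Regularity of maps between Sobolev spaces}, Ann. Global Anal. Geom. 52 (2017), 11--24.

\bibitem[BMM]{BMM} M.~Bruveris, P.~W.~Michor and D.~Mumford, \emph{Geodesic completeness for Sobolev metrics on the space of immersed plane curves}, Forum Math. Sigma 2 (2014), e19.

\bibitem[EM]{EM} D.~G.~Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

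\bibitem[Ha]{Ha} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[HS]{HS} D.~Hoffman and J.~Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. 27 (1974), 715--727; correction, 28 (1975), 765--766.

\bibitem[IKT]{IKT} H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013), no.~1062.

\bibitem[KS]{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Gradient flow for the Willmore functional}, Comm. Anal. Geom. 10 (2002), 307--339.

\bibitem[La]{La} S.~Lang, \emph{Fundamentals of Differential Geometry}, Graduate Texts in Math.\ 191, Springer, 1999.

\bibitem[Ma]{Ma} L.~Maier, \emph{On conformal flexibility of completeness and minimizing geodesics on Hilbert manifolds}, arXiv:2607.24508.

\bibitem[MYS]{MYS} A.~C.~G.~Mennucci, A.~Yezzi and G.~Sundaramoorthi, \emph{Sobolev--type metrics in the space of curves}, arXiv:math/0605017.

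\bibitem[MS]{MS} J.~H.~Michael and L.~M.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\end{thebibliography}

\end{document}
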